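\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\stm}[2]{\par\vspace{0.25cm}{\bf #1} {\it #2}\par\vspace{0.25cm}}
\newcommand{\pf}[1]{\par\vspace{0.25cm}{\it #1}}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\baselineskip 18pt
\title{Radial cluster sets of bounded analytic functions\footnote{2020 Mathematics Subject Classification:
Primary 30D40, 30H05, 30J10. Key words: radial cluster set, Fatou point, Blaschke product, Rubel's problem, Kolesnikov's theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all the ways in which the radial cluster set of a bounded analytic function can vary over a set of measure zero. The only restriction is a Borel class condition. Kolesnikov's theorem and Danielyan's solution of Rubel's problem are special cases. We also solve the unification problem for radial and unrestricted limits, characterize the radial zero sets of Blaschke products, and solve Rubel's problem for Blaschke products. In contrast, an inner function that is singular on an arc has every closed arc of the circle as a radial cluster set, and the set where it has no radial limit is never a $G_\delta$, or even an $F_{\sigma\delta}$.
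\end{abstract}

\section{Introduction.}

Throughout, $\Delta$ is the open unit disc, $T$ is the unit circle, and $H^\infty$ is the algebra of bounded analytic functions on $\Delta$. A null set is a subset of $T$ of Lebesgue measure zero. For $f\in H^\infty$ and $\zeta\in T$, the radial cluster set $C(f,\zeta)$ consists of the limit points of $f(r\zeta)$ as $r\to1$. It is a continuum, that is, a nonempty compact connected set. If it is a single point, $\zeta$ is a Fatou point of $f$. We write $E(f)$ for the set of non-Fatou points and $Z(f)$ for the set where the radial limit exists and is $0$. By the theorems of Fatou and of F. and M. Riesz, both sets are null if $f\not\equiv0$.

Two exact converses are known. Kolesnikov \cite{Kol} proved that the sets $E(f)$ are precisely the null $G_{\delta\sigma}$ sets. Danielyan \cite{Dan}, answering Rubel's Problem 5.29 in \cite{Hay}, proved that the sets $Z(f)$ with $f\not\equiv0$ and $E(f)=\emptyset$ are precisely the null $G_\delta$ sets; see also Hwang and Lappan \cite{HL}. Each of these results prescribes one feature of the radial behavior. Behind them lies a general question.

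\stm{Problem.}{Let $N$ be a null set. Which maps $\zeta\mapsto C(f,\zeta)$, $\zeta\in N$, arise from functions $f\in H^\infty$? Can they be obtained without creating non-Fatou points elsewhere?}

For countable $N$, Belna, Colwell and Piranian \cite{BCP} showed that the continua $C(f,\zeta)\subset\cD$ can be arbitrary. In general there is a necessary condition. Let $V\subset\mathbb C$ be open and let $V_k$ be a compact exhaustion of $V$. Then $C(f,\zeta)\subset V$ if and only if, for some $k$, $f(r\zeta)\in V_k$ whenever $r\ge1-1/k$. For each $k$ this is a closed condition on $\zeta$. Accordingly, we call a map $\Phi$ that assigns a continuum $\Phi(\zeta)\subset\cD$ to each $\zeta\in N$ {\it admissible} if
$$\{\zeta\in N:\ \Phi(\zeta)\subset V\}\ \text{ is an $F_\sigma$ relative to $N$ for every open } V\subset\mathbb C.$$
Our main result says that there is no other restriction.

\stm{Theorem 1.}{Let $N$ be a null set, and let $\Phi$ assign a continuum in $\cD$ to each point of $N$. There is an analytic $f:\Delta\to\Delta$ with
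$$C(f,\zeta)=\Phi(\zeta)\quad\text{for all }\zeta\in N$$
if and only if $\Phi$ is admissible. Given any $G_\delta$ set $F$ with $N\subset F\subset T$, one can choose $f$ to have a radial limit, of modulus less than $1$, at every point of $T\setminus F$.}

If $N$ is a $G_\delta$, we may take $F=N$, and then $f$ is controlled on every radius. The hypothesis that $N$ is null cannot be weakened: on any other set, the map equal to $\{1\}$ at one point and to $\{0\}$ elsewhere is excluded by the Riesz uniqueness theorem. A single-valued map is admissible exactly when it is of the first Baire class. Thus Theorem 1 contains the analogue of the Rudin--Carleson theorem for radial limits. Taking line segments as the values of $\Phi$, we can prescribe $E(f)$ and $Z(f)$ together.

\stm{Corollary 1.}{Let $E,Z\subset T$. There is $f\in H^\infty$, $f\not\equiv0$, with $E(f)=E$ and $Z(f)=Z$ if and only if $E$ is a null $G_{\delta\sigma}$ and $Z=H\setminus E$ for some null $G_\delta$ set $H$. In particular, the sets $Z(f)$, $f\not\equiv0$, are precisely the null $F_{\sigma\delta}$ sets.}

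The case $H=\emptyset$ is Kolesnikov's theorem, and the case $E=\emptyset$ is Danielyan's.

Let $D(f)$ be the set of $\zeta\in T$ at which $f$ has no unrestricted limit, that is, no limit as $z\to\zeta$ in $\Delta$. Danielyan's unification problem asks for a description of the pairs $(E(f),D(f))$. Pasias \cite{Pas} settles several cases and records the general problem as open. Theorem 1 leads to the full answer.

\stm{Theorem 2.}{Let $E\subset D\subset T$. There is $f\in H^\infty$ with $E(f)=E$ and $D(f)=D$ if and only if $E$ is a null $G_{\delta\sigma}$, $D$ is an $F_\sigma$, and $D\setminus E$ is of the first category.}

We next ask how much of this freedom remains for Blaschke products. Cargo \cite{Car} showed that $Z(B)$ is of the first category for every inner function $B$. Berman \cite{Ber} realized as $Z(B)$ every null set that is both an $F_\sigma$ and a $G_\delta$. On such sets, Nicolau \cite{Nic} constructed Blaschke products that are radially asymptotic to a given function in the unit ball of $H^\infty$. The next theorem applies to all null $F_\sigma$ sets and also controls the remaining radii.

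\stm{Theorem 3.}{Let $N$ be a null $F_\sigma$, let $F\supset N$ be a $G_\delta$ in $T$, and let $f:\Delta\to\Delta$ be analytic. There is a Blaschke product $B$ such that:

(a) $B(r\zeta)-f(r\zeta)\to0$ as $r\to1$ for every $\zeta\in N$;

(b) $\limsup_{r\to1}|B(r\zeta)|=1$ for every $\zeta\in T\setminus N$;

(c) $B$ has a radial limit of modulus $1$ at every $\zeta\in T\setminus F$.}

For an inner function $B$ put $N(B)=\{\zeta:\ C(B,\zeta)\subset\Delta\}$. Theorems 1 and 3 describe completely the behavior of Blaschke products on this set. Part (c) below answers Rubel's question for Blaschke products.

\stm{Corollary 2.}{(a) Let $\Phi$ assign a continuum in $\Delta$ to each point of $N\subset T$. There is a Blaschke product $B$ with $N(B)=N$ and $C(B,\cdot)=\Phi$ on $N$ if and only if $N$ is a null $F_\sigma$ and $\Phi$ is admissible.

(b) A set equals $Z(B)$ for some Blaschke product $B$ if and only if it is an $F_{\sigma\delta}$ contained in a null $F_\sigma$.

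(c) A set equals $Z(B)$ for some Blaschke product $B$ with radial limits everywhere if and only if it is a $G_\delta$ contained in a null $F_\sigma$.}

Danielyan and Pasias \cite{DP} realized every closed null set as $E(B)$, and Pasias \cite{Pas} extended this to $G_{\delta\sigma}$ sets with null closure. Collingwood's maximality theorem \cite[Chapter 4]{CL} says that the radial and unrestricted cluster sets of a continuous function agree outside a set of the first category. It forces $E(B)$ to be residual in every arc in which it is dense. Dense null $G_\delta$ sets satisfy this condition, so one might expect Kolesnikov's theorem to hold for them with a Blaschke product. It fails for every one of them. Recall that the singular set of an inner function is the set of points of $T$ across which it has no analytic continuation.

\stm{Theorem 4.}{Let $B$ be an inner function whose singular set contains an open arc $J$. Then every continuum contained in $T$ equals $C(B,\zeta)$ for some $\zeta\in J$, and $E(B)$ is not an $F_{\sigma\delta}$. Consequently, no $F_{\sigma\delta}$ set that is dense in an arc is the set of non-Fatou points of an inner function.}

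We do not obtain a full description of the sets $E(B)$.

The analytic tool behind Theorem 1 is the following variant of Lemma 2 of \cite{Kol}, the lemma on which \cite{Dan} rests. Our function stays close to a segment and is small outside an arbitrary neighborhood. Here and below, neighborhoods are relatively open subsets of $\cD$ unless another meaning is indicated.

\stm{Lemma 1.}{Let $A$ and $A'$ be null sets with disjoint neighborhoods $W$ and $W'$, and let $\epsilon>0$. There is $g\in H^\infty$ such that:

1) $\dist(g,[0,1])<\epsilon$ on $\Delta$, and $|g|<\epsilon$ on $\Delta\setminus W$;

2) $g$ has unrestricted limit $1$ at each point of $A$ and $0$ at each point of $A'$;

3) $E(g)=\emptyset$.}

We prove it directly, without using the results of \cite{Kol} or \cite{Dan}. Standard facts about $H^\infty$ can be found in \cite{Gar}.

\section{Proofs.}

Let $m$ be normalized Lebesgue measure on $T$. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_1$ for the norm of $L^1(m)$. For $A\subset T$, let $R(A)$ be the union of the closed radii ending in $A$.

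We use a localization operator of Vitushkin's type. Let $\varphi:\cD\to[0,1]$ have Lipschitz constant $L(\varphi)$. For $u\in H^\infty$ put
$$S_\varphi u(z)=\int_T\frac{\varphi(\zeta)u(\zeta)}{1-\bar\zeta z}\,dm(\zeta)
=\varphi(z)u(z)+\int_T\frac{\varphi(\zeta)-\varphi(z)}{1-\bar\zeta z}\,u(\zeta)\,dm(\zeta).$$
The last integral is bounded by $L(\varphi)\|u\|_1$, and it is continuous on $\cD$ by dominated convergence. Now let $W$ be open in $\cD$, and let $\{\varphi_i\}$ be a locally finite Lipschitz partition of unity on $W$ with compact supports in $W$. If $u_i\in H^\infty$ and $(1+L(\varphi_i))\|u_i\|_1<\epsilon2^{-i}$, then $\sum S_{\varphi_i}u_i$ is analytic in $\Delta$, and
\begin{equation}\label{loc}
\sum_i S_{\varphi_i}u_i=\sum_i\varphi_iu_i+e,\qquad e\in C(\cD),\quad \|e\|<\epsilon .
\end{equation}

\pf{Proof of Lemma 1.} {\it Step 1.} We first find $g\in H^\infty$ that satisfies 1), has $|g-1|<\epsilon$ near $A$, and has a limit along every radius that misses $W$.

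Take open subsets of $T$ that contain $A$ and have summable measures, and let $H$ be the Herglotz integral of the sum of their characteristic functions. Then $\Re H\ge0$, and $\Re H\to+\infty$ unrestrictedly at each point of $A$. For $\delta>0$ the function
$$u=1-(1+\delta H)^{-\epsilon/4}$$
stays within $\epsilon/2$ of $[0,1]$ and tends to $1$ at each point of $A$. Also $\|u\|_1\to0$ as $\delta\to0$. Apply (\ref{loc}), with $\epsilon/2$ in place of $\epsilon$, to functions $u_i$ of this form. The sum has the required properties, since the $\epsilon/2$-neighborhood of $[0,1]$ in $\mathbb C$ is convex and the sum equals $e$ outside $W$.

{\it Step 2.} For every $\eta>0$ there are $h\in H^\infty$ and $\chi:\Delta\to[0,1]$ with the following properties: $|h-\chi|\le\eta$; $\chi$ is nondecreasing along each radius; $\chi=1$ near $A$; $\chi=0$ outside $W$; and $E(h)\subset W$.

Call a neighborhood saturated if it omits $0$ and contains the segment $[r\zeta,\zeta]$ whenever it contains $r\zeta$. Every neighborhood of $A$ contains a saturated one. For an integer $M\ge3/\eta$, choose successively saturated neighborhoods $W\supset W_1\supset\dots\supset W_{M+1}$ of $A$ and functions $g_1,\dots,g_M$. Here $g_j$ is given by Step 1 for $W_j$ and $1/M$, and $W_{j+1}$ is so small that $|g_j-1|<1/M$ on $W_{j+1}\cap\Delta$. Put
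$$h=\frac1M\sum_{j=1}^Mg_j,\qquad \chi=\frac1M\sum_{j=1}^M1_{W_{j+1}}.$$
We have $|g_j(z)-1_{W_{j+1}}(z)|<1/M$ unless $z\in W_j\setminus W_{j+1}$. This happens for at most one $j$, and then the difference is at most $2$. Thus $|h-\chi|\le3/M$. Saturation gives the monotonicity of $\chi$. It also shows that a radius ending outside $W$ misses every $W_j$, so $E(h)\subset W$.

{\it Step 3.} We now remove the non-Fatou points. Fix a small $\eta>0$ and put $A_1=A$. Let $h_k,\chi_k$ be given by Step 2 for the set $A_k$, the neighborhood $W\cap\{|z|>1-1/k\}$ and the number $\eta2^{-k}$. Put $A_{k+1}=A_k\cup E(h_k)$. By Fatou's theorem this is again a null subset of $W$. The series $h=\sum h_k$ converges locally uniformly, and $|h-\sum\chi_k|\le\eta$. Hence $\Re h\ge-\eta$ on $\Delta$, $|h|\le\eta$ outside $W$, and $\Re h\to+\infty$ unrestrictedly at each point of $\bigcup A_k$.

At any other $\zeta\in T$, every $h_k$ has a radial limit. Let $c_k=\sup_r\chi_k(r\zeta)$. If $\sum c_k=\infty$, then $\Re h(r\zeta)\to+\infty$ by monotone convergence. If $\sum c_k<\infty$, the bound $|h_k(r\zeta)|\le c_k+\eta2^{-k}$ gives uniform convergence on the radius, so $h$ has a finite radial limit. Therefore
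$$g=1-(1+h)^{-\eta}$$
satisfies 3) and tends to $1$ at each point of $A$. It satisfies 1) if $\eta$ is small enough.

{\it Step 4.} Let $g_1$ and $g_2$ be given by Step 3 for $(A,W)$ and $(A',W')$, with a much smaller $\epsilon$. Since $W\cap W'=\emptyset$, the product $g_1g_2$ is uniformly small. Put $g=g_1(1-g_2)/(1-g_1g_2)$. Then
$$1-g=\frac{1-g_1}{1-g_1g_2},\qquad g-g_1=\frac{g_1g_2(g_1-1)}{1-g_1g_2},$$
and 1), 2), 3) follow. Lemma 1 is proved.

\vspace{0.25cm}

The second ingredient of Theorem 1 represents an admissible map by a tree of polygonal paths. Let $N\ne\emptyset$ and $F$ be as in the theorem, and write $F=\bigcap O_k$ with $O_k$ open in $T$ and decreasing. Put $\mathcal I_0=\{T\}$. Since $T\setminus N$ is dense, for $k\ge1$ we can cover $N$ by a countable family $\mathcal I_k$ of disjoint open arcs of length less than $1/k$. We arrange that each $I\in\mathcal I_k$ meets $N$, lies in $O_k$, and lies in a member $I'$ of $\mathcal I_{k-1}$, its parent. The endpoints of these arcs are not in $N$. Arcs from different families are regarded as distinct. For $\zeta\in N$, let $I(k,\zeta)$ be the arc of $\mathcal I_k$ containing $\zeta$.

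\stm{Lemma 2.}{Let $\Phi$ be admissible. To each $I\in\mathcal I_k$, $k\ge1$, one can attach a polygonal path $\gamma_I$ in $\Delta$, starting at the end of $\gamma_{I'}$ (at $0$ if $k=1$), so that for every $\zeta\in N$:

(a) each neighborhood of $\Phi(\zeta)$ contains $\gamma_{I(k,\zeta)}$ for all large $k$;

(b) for infinitely many $k$, every point of $\Phi(\zeta)$ is within $1/k$ of a vertex of $\gamma_{I(k,\zeta)}$.}

{\it Proof.} We recover $\Phi$ from its values at sample points, in the spirit of the recovery of Baire class one functions in \cite{DE}.

Consider the connected sets $V$ that are finite unions of intersections of $\cD$ with rational open discs. There are countably many, and they contain a neighborhood base of each continuum in $\cD$. For each of them, $V\cap\Delta$ is open, connected and dense in $V$. Write each set $\{\zeta\in N:\Phi(\zeta)\subset V\}$ as a countable union of relatively closed sets $P\subset N$. List all the resulting pairs as $(V_j,P_j)$, $j\ge1$, repeating each infinitely often. Put $\Lambda(\zeta)=\{j:\zeta\in P_j\}$.

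For $\zeta\in N$ let $j_1=\min\Lambda(\zeta)$. Let $j_{q+1}$ be the least $j>j_q$ in $\Lambda(\zeta)$ such that
$$V_j\subset V_i\quad\text{for all } i\in\Lambda(\zeta),\ i\le j_q.$$
It exists because the intersection of these $V_i$ is a neighborhood of $\Phi(\zeta)$. Put $U_0(\zeta)=\cD$ and $U_q(\zeta)=V_{j_q}$. These sets form a decreasing neighborhood base of $\Phi(\zeta)$. Say that $\zeta$ and $\xi$ {\it agree to order} $p$ if $U_q(\zeta)=U_q(\xi)$ for all $q\le p$. This holds whenever $\Lambda(\zeta)$ and $\Lambda(\xi)$ have the same elements up to $j_p(\zeta)$.

For $I\in\mathcal I_k$, choose $\zeta_I\in I\cap N$ maximizing $\sum_{j\le k}2^{-j}1_{P_j}$, and choose $w_I\in U_{k+1}(\zeta_I)\cap\Delta$. For $k\ge2$, let $p=p(I)$ be the largest integer $p\le k$ such that $\zeta_I$ and $\zeta_{I'}$ agree to order $p$. For $k=1$ put $p=0$ and $w_{I'}=0$. Both $w_{I'}$ and $w_I$ lie in $U_p(\zeta_I)\cap\Delta$. Join them in this set by a polygonal path $\gamma_I$ whose vertices are $1/k$-dense in $U_p(\zeta_I)$.

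Fix $\zeta\in N$, and write $\zeta_k=\zeta_{I(k,\zeta)}$ and $p_k=p(I(k,\zeta))$. Given $l$, for all large $k$ the arc $I(k,\zeta)$ misses each $P_j$, $j\le l$, that does not contain $\zeta$. Thus $\Lambda(\zeta_k)\cap[1,l]\subset\Lambda(\zeta)\cap[1,l]$. Equality holds by the maximality of $\zeta_k$, since $\sum_{l<j\le k}2^{-j}<2^{-l}$. Let $d_k$ be the largest $d\le k$ such that $\zeta_k$ and $\zeta$ agree to order $d$. We have shown that $d_k\to\infty$.

With $q=\min(d_{k-1},d_k)$ we have $p_k\ge q$, so $\gamma_{I(k,\zeta)}\subset U_q(\zeta)$. This proves (a). For infinitely many $k$ we have $d_k>d_{k-1}$, and for such $k$ we claim that $p_k\le d_k$. Otherwise $d_k\le k-1$ and $\zeta_{k-1}$ agrees with $\zeta$ to order $d_k$, which gives $d_{k-1}\ge d_k$. Thus $U_{p_k}(\zeta_k)=U_{p_k}(\zeta)\supset\Phi(\zeta)$, and (b) follows. Lemma 2 is proved.

\pf{Proof of Theorem 1.} Necessity was shown in the Introduction. Let $\Phi$ be admissible and take the paths of Lemma 2. The predecessors of a segment of $\gamma_I$ are the earlier segments of $\gamma_I$ and all segments of the paths attached to the ancestors of $I$. There are finitely many of them. We can therefore list all the segments as $[a_n,b_n]$, $n\ge1$, with each one after its predecessors. Let $I_n$ be the arc whose path contains the $n$th segment.

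We construct $f_0=0$ and
$$f_n=f_{n-1}+(b_n-a_n)g_n,\qquad \|f_n\|<1,$$
where $E(g_n)=\emptyset$ and $g_n$ has unrestricted limit $1$ on $N\cap I_n$ and $0$ on $N\setminus I_n$. Suppose that $f_{n-1}$ has been constructed. If $\zeta\in N\cap I_n$, the indices $j<n$ with $\zeta\in I_j$ are exactly the predecessors of $n$. Their increments $b_j-a_j$ add up to $a_n$. Hence $f_{n-1}$ has unrestricted limit $a_n$ at $\zeta$.

Starting from $\epsilon_0=1$, choose $0<\epsilon_n\le\epsilon_{n-1}/2$ with
$$5\epsilon_n<1-\max(\|f_{n-1}\|,|a_n|,|b_n|).$$
Choose a neighborhood $W_n$ of $N\cap I_n$ such that
$$W_n\subset\{r\zeta:\ \zeta\in I_n,\ 1-2^{-n}<r\le1\},\qquad |f_{n-1}-a_n|<\epsilon_n\ \text{ on }W_n\cap\Delta,$$
and $W_n\subset W_j$ for every predecessor $j$ of $n$. Let $g_n$ be given by Lemma 1 for $A=N\cap I_n$, $A'=N\setminus I_n$, $W=W_n$ and $\epsilon=\epsilon_n$. As $W'$ we take the sector over $T\setminus\overline{I_n}$ without its vertex. Then
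\begin{equation}\label{step}
\dist(f_n,[a_n,b_n])<3\epsilon_n\ \text{ on }W_n\cap\Delta,\qquad |f_n-f_{n-1}|<2\epsilon_n\ \text{ on }\Delta\setminus W_n.
\end{equation}
In particular $\|f_n\|<1$, and the induction continues.

A compact subset of $\Delta$ meets only finitely many $W_n$. So $f_n$ converges locally uniformly to an analytic function $f$. Moreover,
\begin{equation}\label{tail}
|f(z)-f_{n-1}(z)|\le4\epsilon_n\ \text{ and }\ |f(z)|\le1-\epsilon_n\qquad\text{if } z\in\Delta\setminus\bigcup_{j\ge n}W_j.
\end{equation}
Thus $f$ maps $\Delta$ into $\Delta$. A point $\zeta\notin F$ lies in only finitely many $I_n$, so (\ref{tail}) holds on its whole radius for all large $n$. Hence $f$ has a radial limit of modulus less than $1$ at $\zeta$.

Now let $\zeta\in N$. The indices $n$ with $\zeta\in I_n$ enumerate, in order, the segments of the paths $\gamma_{I(1,\zeta)},\gamma_{I(2,\zeta)},\dots$. For these $n$ the sets $W_n$ are decreasing neighborhoods of $\zeta$, and no other $W_n$ meets the radius to $\zeta$. For $r$ near $1$, let $n=n(r)$ be the largest index with $r\zeta\in W_n$. Then $n(r)\to\infty$ as $r\to1$. By (\ref{step}) and (\ref{tail}), $f(r\zeta)$ is within $5\epsilon_n$ of $[a_n,b_n]$. Lemma 2(a) now gives $C(f,\zeta)\subset\Phi(\zeta)$.

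For the reverse inclusion, let $\zeta\in I_n$ and $r_n=\inf\{r:r\zeta\in W_n\}$. Then $1-2^{-n}\le r_n<1$. The point $r_n\zeta$ lies in $\overline{W_n}$ but in no $W_j$ with $j\ge n$. By (\ref{tail}), $|f(r_n\zeta)-a_n|\le5\epsilon_n$. Every vertex of every path $\gamma_{I(k,\zeta)}$ is one of these $a_n$, so Lemma 2(b) gives $\Phi(\zeta)\subset C(f,\zeta)$. Theorem 1 is proved.

\pf{Proof of Corollary 1.} Let $f\not\equiv0$. The set $E(f)$ is a null $G_{\delta\sigma}$ by the Cauchy criterion and Fatou's theorem. The set $H=\{\zeta:0\in C(f,\zeta)\}$ is a $G_\delta$ by the argument in the Introduction. It is null because it lies in $Z(f)\cup E(f)$, and $Z(f)=H\setminus E(f)$.

Conversely, write $H=\bigcap_{k\ge1}H_k$ with $H_k$ open, and $E=\bigcup_{k\ge1}E_k$ with $E_k$ of type $G_\delta$. Let $\rho(\zeta)=2^{-k}$ for the first $k$ with $\zeta\notin H_k$, and let $\rho=0$ on $H$. Let $\sigma(\zeta)=2^{-k}$ for the first $k$ with $\zeta\in E_k$, and let $\sigma=0$ off $E$. On a null $G_\delta$ set $N\supset H\cup E$ define
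$$\Phi(\zeta)=[1-\rho(\zeta)-\sigma(\zeta),\ 1-\rho(\zeta)].$$
The sets $\{\rho>t\}$, $\{\rho<t\}$ and $\{\sigma<t\}$ are of type $F_\sigma$, and hence so are the sets $\{\rho>s,\ \rho+\sigma<t\}$. Taking unions over rational $s,t$ shows that $\Phi$ is admissible. Let $g$ be given by Theorem 1 with $F=N$. Then $f=(1-g)/2$ maps $\Delta$ into $\Delta$, and $E(f)=E$, $Z(f)=H\setminus E$.

Every set $H\setminus E$ of this form is a null $F_{\sigma\delta}$. If $Z$ is any null $F_{\sigma\delta}$, take a null $G_\delta$ set $H\supset Z$ and put $E=H\setminus Z$. This proves the last assertion.

\pf{Proof of Theorem 2.} By oscillation we mean the diameter of the relevant cluster set. The unrestricted oscillation is upper semicontinuous, so $D(f)$ is an $F_\sigma$. The set $D(f)\setminus E(f)$ is of the first category by Collingwood's maximality theorem. This proves necessity.

For sufficiency we may assume $D\ne\emptyset$. It is a countable union of closed sets, each of which is nowhere dense or an arc. The set $E$ contains a dense $G_\delta$ subset of each such arc. Also, $E$ is a countable union of $G_\delta$ sets whose closures lie in $D$. Hence we can write $E=\bigcup E_n$ and $D=\bigcup D_n$, where for each $n$ one of the following holds:

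(i) $E_n$ is a nonempty $G_\delta$ and $D_n=\overline{E_n}$;

(ii) $E_n=\emptyset$ and $D_n$ is closed and nowhere dense.

\noindent We find $f_n$ with $\|f_n\|\le2$, $E(f_n)=E_n$ and $D(f_n)=D_n$, whose radial oscillation on $E_n$ and unrestricted oscillation on $D_n$ are at least $1$.

In case (ii), Colwell's theorem \cite{Col} gives a Blaschke product that has radial limits of modulus $1$ everywhere and whose zeros accumulate exactly on $D_n$. We take it as $f_n$.

In case (i), let $g$ be given by Theorem 1 for $N=F=E_n$ and $\Phi\equiv\cD$. Apply (\ref{loc}) with $W=\cD\setminus R(D_n)$, $\epsilon=1$ and $u_i(z)=g(r_iz)-g(z)$, where the $r_i<1$ are close enough to $1$. Put $f_n=g+\sum S_{\varphi_i}u_i$. On $W\cap\Delta$ this function equals $\sum\varphi_i(z)g(r_iz)+e(z)$, which is continuous up to $T\setminus D_n$. On the radii ending in $D_n$ it equals $g+e$. Thus $E(f_n)=E_n$, and the radial oscillation on $E_n$ is $2$. By semicontinuity, the unrestricted oscillation on $D_n$ is at least $2$.

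We finish as in \cite{Dan}, by putting $f=\sum10^{-n}f_n$. Uniform convergence gives $E(f)\subset E$ and $D(f)\subset D$. If $n$ is the first index with $\zeta\in E_n$, the radial oscillation of $f$ at $\zeta$ is at least $10^{-n}(1-4/9)>0$. The same estimate applies to $D_n$ and the unrestricted oscillation. Theorem 2 is proved.

\vspace{0.25cm}

Theorem 3 needs two approximation lemmas. Blaschke products may be finite and may carry a constant factor of modulus $1$. We call a function {\it regular} at $\zeta\in T$ if it continues analytically across an arc about $\zeta$ and has modulus $1$ on that arc.

\stm{Lemma 3.}{Let $K$ be a compact null set, $W$ a neighborhood of $K$, $\psi\in C(K)$ real, and $\eta>0$. There is an outer function $u$ in the disc algebra with $\|u\|\le1$, regular on $T\setminus W$ and of modulus $1$ on $K$, such that
$$|u-e^{i\psi}|<\eta\ \text{ on }K,\qquad |u-1|<\eta\ \text{ on }\cD\setminus W,\qquad \|u-1\|<\|\psi\|+\eta.$$}

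{\it Proof.} Take a Lipschitz function $\varphi:\cD\to[0,1]$ that equals $1$ on $K$ and has compact support in $W$. For $\delta>0$, let $\tau$ map $\Delta$ conformally onto the rectangle $|\Re w|<\|\psi\|+\delta$, $0<\Im w<\delta$, with $\tau(0)=i\delta/2$. Extend $\tau$ to a homeomorphism of the closures. By the Rudin--Carleson theorem there is $v$ in the disc algebra with $\|v\|\le1$ and $v(\zeta)=\bar\zeta\,\tau^{-1}(\psi(\zeta))$ on $K$. Then $w(z)=\tau(zv(z))$ equals $\psi$ on $K$, and $w(0)=i\delta/2$. Put
$$U(z)=i\int_T\frac{\zeta+z}{\zeta-z}\,\varphi(\zeta)\,\Im w(\zeta)\,dm(\zeta).$$
Without the factor $\varphi$ this formula gives $w$. As in the derivation of (\ref{loc}), $U-\varphi w$ is therefore continuous on $\cD$ and bounded by $\delta L(\varphi)$. On $T$ we have $\Im U=\varphi\,\Im w\ge0$, and this vanishes on $K$ and near $T\setminus W$. For small $\delta$, the function $u=e^{iU}$ has all the stated properties.

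\stm{Lemma 4.}{Let $K\ne\emptyset$ be a compact null set, and let $X\subset\cD$ be compact with $0\in X$. Let $g$ be the product of a Blaschke product and an outer function, with $\|g\|\le1$ and $g(0)\ne0$. Suppose that $g$ is regular on $(X\cap T)\setminus K$. For each $\eta>0$ there are a Blaschke product $b$, whose zeros accumulate only on $K$, and $\rho\in C(X)$ such that
$$b=\rho g\ \text{ on }X\cap\Delta,\qquad |\rho-1|<\eta\ \text{ on }X,\qquad |\rho|=1\ \text{ on }X\cap T.$$}

{\it Proof.} Partition $T\setminus K$ into arcs $J_i$, $i\ge1$, that form a locally finite family in $T\setminus K$ and whose closures miss $K$. Factor $g=cB_0\prod B_iQ_i$, where $|c|=1$ and the other factors are positive at $0$. Here $B_0$ and $B_i$ are the Blaschke products formed from the zeros $a$ of $g$ with $a/|a|$ in $K$ and in $J_i$ respectively, and
$$Q_i(z)=\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\mu_i(\zeta)\Big),\qquad d\mu_i=-1_{J_i}\log|g|\,dm.$$
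The support of $\mu_i$ and the accumulation points of the zeros of $B_i$ lie in a compact subset of $\overline{J_i}\setminus X$. Hence the tails of $B_i$ tend to $1$ uniformly on $X$. The Blaschke factor that has its zero at $(1-t)\zeta$ and is positive at $0$ equals
$$1-\frac{t(\zeta+z)}{\zeta-(1-t)z}=\exp\Big(-t\,\frac{\zeta+z}{\zeta-z}+O(t^2)\Big),$$
uniformly for $z\in X$ and $\zeta$ in the support of $\mu_i$.

Truncate $B_i$, approximate $\mu_i$ by a finite sum of small point masses on its support, and replace each mass $t$ at $\zeta$ by the factor above. This gives a finite Blaschke product $b_i$ with $b_i=\rho_iB_iQ_i$ on $X$. The function $\rho_i\in C(X)$ has modulus $1$ on $X\cap T$ and can be made as close to $1$ as we wish. We arrange that $\rho=\prod\rho_i$ converges uniformly and $|\rho-1|<\min(\eta,1)$. Then $\prod b_i(0)>0$, so $b=cB_0\prod b_i$ is a Blaschke product. Its zeros accumulate only on $K$, by local finiteness. Lemma 4 is proved.

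\pf{Proof of Theorem 3.} We may assume $N\ne\emptyset$. A compact null set is zero-dimensional, so each of its relatively open subsets is a countable disjoint union of compact sets. Hence $N$ is a union of disjoint compact sets $L_1\ne\emptyset,L_2,\dots$. Some may be empty; factors attached below to an empty set are taken to be $1$. Put $K_0=\emptyset$ and $K_n=L_1\cup\dots\cup L_n$. Write $F=\bigcap O_n$ with $O_n$ open and decreasing.

We construct Blaschke products $B_n=b_1\cdots b_n$, whose zeros accumulate only on $K_n$, and real functions $\psi_n\in C(K_n)$ such that
\begin{equation}\label{ind}
\|\psi_n\|\le2^{-n},\qquad e^{i\psi_n(\zeta)}B_n(r\zeta)-f(r\zeta)\to0\quad(\zeta\in K_n).
\end{equation}
We start with $B_0=1$. Once $B_n$ is known, choose a continuous $r_n:T\to[1-1/n,1]$, equal to $1$ exactly on $K_n$, with $|B_n(r_n(\zeta)\zeta)|\ge1-1/n$ for $\zeta\notin K_n$. This is possible since $B_n$ is regular off $K_n$. Let $\Sigma_n$ be the curve $\{r_n(\zeta)\zeta:\zeta\in T\}$. The compact sets
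$$X_n=\{|z|\le1-1/n\}\cup R(K_{n-1})\cup R(T\setminus O_n)\cup\Sigma_1\cup\dots\cup\Sigma_{n-1}$$
increase, and $X_n\cap T=K_{n-1}\cup(T\setminus O_n)$ misses $L_n$. We shall also ensure that
\begin{equation}\label{close}
b_n(0)\ne0,\qquad |b_n-1|\le2^{2-n}\ \text{ on }X_n\cap\Delta.
\end{equation}

Suppose that stage $n-1$ is complete, and let $\eta>0$ be small. We first replace $f$ by a function without a singular inner factor. Compose Fatou's peak function for $L_n$ with a conformal map onto the triangle with vertices $1,\pm i/2$ that fixes $1$. This gives a nonconstant $p$ in the disc algebra with $p=1$ on $L_n$ and $|1-p|\le C(1-|p|)$. For $|\lambda|<1/C$ the function
$$\tilde f=pf+\lambda(1-p)=(1-p)\Big(\frac{pf}{1-p}+\lambda\Big)$$
is bounded by $1$, and $\tilde f-f\to0$ at each point of $L_n$. Rudin's extension of Frostman's theorem \cite{Rud} states that if $h$ is in the Smirnov class, then $h+\lambda$ has no singular inner factor for almost every $\lambda\in\mathbb C$. Since $1-p$ is outer, we can fix $\lambda$ so that $\tilde f$ is a Blaschke product times an outer function.

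Write $\tilde f=g_0g_1$, where $g_0(0)>0$ and $g_0$ consists of the Blaschke factors and the part of the outer factor that come from points within distance $\delta$ of $L_n$. Since $m(L_n)=0$, we have $g_0\to1$ uniformly on $X_n$ as $\delta\to0$. Fix $\delta$ so that $g_0$ is regular on $X_n\cap T$ and $|g_0-1|<\eta$ on $X_n$. Both $g_1$ and $B_{n-1}$ are regular on the zero-dimensional set $L_n$. So $g_1/B_{n-1}=e^{i\psi}$ there, with $\psi$ real and continuous.

Let $u_1$ be given by Lemma 3 for $L_n$, $\psi$ and $W=\cD\setminus X_n$. Let $u_2$ be given by Lemma 3 for $K_{n-1}$, $\psi_{n-1}$ and $W=\cD\setminus(L_n\cup(T\setminus O_n))$. The product $g=g_0u_1u_2$ is regular on $T\setminus O_n$. Apply Lemma 4 to it with $K=K_n$ and $X=X_n\cup R(L_n)$. We obtain a Blaschke product $b_n$ that equals $\rho g_0u_1u_2$ on $X\cap\Delta$. On $X_n$ the first three factors are within $\eta$ of $1$, and $\|u_2-1\|<2^{1-n}+\eta$. Thus (\ref{close}) holds for small $\eta$. Define
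$$\kappa=e^{-i\psi_{n-1}}\rho g_0u_1u_2\ \text{ on }K_{n-1},\qquad \kappa=e^{-i\psi}\rho u_1u_2\ \text{ on }L_n.$$
Then $B_n(r\zeta)-\kappa(\zeta)f(r\zeta)\to0$ for every $\zeta\in K_n$. The function $\kappa$ is continuous, has modulus $1$, and is within $4\eta$ of $1$. For small $\eta$, (\ref{ind}) holds with $\psi_n=-\arg\kappa$. This completes the induction.

By (\ref{close}), $B=\prod b_n$ converges locally uniformly and $B(0)\ne0$. Its modulus is that of the Blaschke product formed from all the zeros of the $b_n$, so $B$ is a Blaschke product. Moreover,
$$|B-B_n|\le2^{2-n}\quad\text{on }X_{n+1}\cap\Delta.$$
On the radii ending in $K_n$, this estimate and (\ref{ind}) give $\limsup|B-f|\le5\cdot2^{-n}$. Letting $n\to\infty$ proves (a). If $\zeta\notin N$, it gives $|B(r_n(\zeta)\zeta)|\ge1-1/n-2^{2-n}$, which proves (b). If $\zeta\notin F$, it shows that $B_n\to B$ uniformly on the radius to $\zeta$. Each $B_n$ is regular at $\zeta$, so (c) follows. Theorem 3 is proved.

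\pf{Proof of Corollary 2.} The set $N(B)$ is the union of the closed null sets $\{\zeta:\sup_r|B(r\zeta)|\le1-1/k\}$, and $Z(B)\subset N(B)$. Together with Theorem 1 and Corollary 1, this proves necessity in all three parts.

For sufficiency in (a), apply Theorem 3 to the function given by Theorem 1. In (b) and (c), let $Z$ be the given set and let $N_0\supset Z$ be a null $F_\sigma$. The proof of Corollary 1 gives $f:\Delta\to\Delta$ with $Z(f)=Z$, and with $E(f)=\emptyset$ in case (c). For (b), apply Theorem 3 to $f$ and $N_0$. In case (c), $Z$ and $T\setminus N_0$ are disjoint $G_\delta$ sets. By the separation theorem \cite[22.16]{Kec}, there is a set $N$ with $Z\subset N\subset N_0$ that is both an $F_\sigma$ and a $G_\delta$. Apply Theorem 3 with $F=N$.

\vspace{0.25cm}

We turn to Theorem 4. The next lemma shows that a radial limit of modulus $1$ can be moved a little along $T$, in either direction, while the end of the radius stays under control.

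\stm{Lemma 5.}{There is an absolute constant $C_0$ with the following property. Let $B$ and $J$ be as in Theorem 4, and let $B$ have radial limit $e^{i\beta}$, $\beta\in\mathbb R$, at $\zeta_0\in J$. Fix $0<\eta<1$ and a sign $\pm$. Then there are $r_0<1$ and points $\zeta$ arbitrarily close to $\zeta_0$ at which $B$ has a radial limit $e^{i(\beta\pm\tau)}$ with $\eta\le\tau\le4\eta$, and
$$|B(r\zeta)-e^{i\beta}|\le C_0\eta\qquad(r_0\le r<1).$$}

{\it Proof.} By rotations we may assume $\zeta_0=1$ and $\beta=0$. Passing to $\overline{B(\bar z)}$ if necessary, we may take the sign $+$. The function
$$H(w)=\frac i\eta\,\frac{1-B(e^{iw})}{1+B(e^{iw})}$$
maps the upper half-plane into itself and has real vertical limits $H(t)$ almost everywhere. Also $H(iy)\to0$ as $y\to0$. The function $\Re\big((1-B)/(1+B)\big)$ is the Poisson integral of a positive singular measure. The support of this measure contains $J$, since $B$ continues analytically across any open arc that carries no mass. The Poisson integral tends radially to $+\infty$ almost everywhere with respect to the measure. So there are real $x\ne0$, arbitrarily close to $0$, with $\Im H(x+iy)\to+\infty$ as $y\to0$.

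Below, $C_1,C_2,\dots$ are absolute constants and $\epsilon$ is a small absolute constant. By the Schwarz--Pick lemma,
\begin{equation}\label{pick}
|H(t+is)-H(x+iy)|\le C_1\Im H(x+iy)\qquad\text{if } |t-x|\le2y,\ \ y/2\le s\le y,
\end{equation}
for all real $x$ and $y>0$. Choose $\delta>0$ with $|H(iy)|\le\epsilon$ for $0<y\le\delta$. Take a point $x$ as above with $|x|<\delta$. By (\ref{pick}), $|H(x+is)|\le(1+C_1)\epsilon$ for $|x|\le s\le\delta$.

Put $y_j=2^{-j}|x|$ and $\theta_j=\Im H(x+iy_j)$. Since $\theta_j\to\infty$, there is a first $k\ge0$ with $\theta_{k+1}\ge\frac34\theta_k$. Write $y=y_k$, $\theta=\theta_k$ and $I=[x-2y,x+2y]$. For $j\le k$ we have $\theta_j\le(3/4)^j\theta_0$. Summing the estimates (\ref{pick}) along the vertical line through $x$, and applying (\ref{pick}) once more, we get
\begin{equation}\label{top}
|H(t+is)|\le C_2\epsilon\qquad(t\in I,\ \ y/2\le s\le\delta).
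\end{equation}

Let $\omega(a,\cdot)$ be harmonic measure in the upper half-plane. The function $u=\omega(H,[1,2])$ is the Poisson integral of the characteristic function of $A=\{t:H(t)\in[1,2]\}$. For $a$ near $0$,
$$\omega(a,[1,2])=(1+O(|a|))\,\Im a/(2\pi).$$
So for small $\epsilon$, (\ref{top}) and the choice of $k$ give
$$u(x+iy/2)\ge0.7\,u(x+iy),\qquad u(x+iy)\ge\theta/7.$$
The Poisson kernel $P_y(s)=y/(\pi(s^2+y^2))$ satisfies $P_{y/2}(s)\le0.6P_y(s)$ for $|s|\ge2y$, and $P_{y/2}\le1/y$ everywhere. Hence $u(x+iy/2)\le0.6\,u(x+iy)+|A\cap I|/y$, where $|\cdot|$ denotes length. It follows that
\begin{equation}\label{many}
|A\cap I|\ge y\theta/70.
\end{equation}

For $M\ge1$ put $v=\omega(H,\mathbb R\setminus[-M,M])$. Then $v\ge1/2$ wherever $|H|\ge M$, and $v(x+iy)\le3\theta/M$ by (\ref{top}). Split the boundary function of $v$ into its parts on and off $[x-4y,x+4y]$. On $I\times(0,y]$, the Poisson integral of the second part is at most $5v(x+iy)$, which is less than $1/4$ for small $\epsilon$. The first part has integral at most $17\pi y\,v(x+iy)$. The weak type inequality for the vertical maximal function now gives
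$$\big|\{t\in I:\ |H(t+is)|\ge M\text{ for some }0<s\le y\}\big|\le C_3y\theta/M.$$
Fix $M>\max(1,70C_3)$. By (\ref{many}) and (\ref{top}), there is $t\in A\cap I$ with $|H(t+is)|<M$ for all $0<s\le\delta$.

Put $\zeta=e^{it}$ and $r_0=e^{-\delta}$. Since $|t|\le3|x|$, the point $\zeta$ is as close to $1$ as we wish. We have $|B(r\zeta)-1|\le2M\eta$ for $r_0\le r<1$. The radial limit at $\zeta$ is $e^{i\tau}$, where $0<\tau<\pi$ and $\tan(\tau/2)=\eta H(t)\in[\eta,2\eta]$. Hence $\eta\le\tau\le4\eta$. Lemma 5 is proved.

\pf{Proof of Theorem 4.} Fix $\zeta_0\in J$ at which $B$ has a radial limit $e^{i\alpha_0}$ of modulus $1$. Let $\alpha_1,\alpha_2,\dots$ be any real numbers, and put $\epsilon_k=2^{-k}$. Let $V_k$ be the open $\epsilon_k$-neighborhood in $\mathbb C$ of the arc $\{e^{it}: t\text{ between }\alpha_k\text{ and }\alpha_{k+1}\}$. We construct radii $r_k\uparrow1$ and nested closed arcs $I_k\subset J$ of length less than $\epsilon_k$ such that, for $k\ge1$ and all $\zeta\in I_k$,
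\begin{equation}\label{track}
|B(r_k\zeta)-e^{i\alpha_k}|<\epsilon_k,\qquad B(r\zeta)\in V_{k-1}\quad(r_{k-1}\le r\le r_k).
\end{equation}
In addition, $I_k$ will have an interior point $\zeta_k$ with radial limit $e^{i\beta_k}$, where $|\beta_k-\alpha_k|<\epsilon_k/2$, and with $|B(r\zeta_k)-e^{i\alpha_k}|<\epsilon_k$ for $r\ge r_k$. For $k=0$ this holds with a small arc $I_0$ about $\zeta_0$ and with $r_0$ close to $1$.

Suppose that stage $k$ is complete. Call an interior point $\zeta$ of $I_k$ good if $B(r\zeta)\in V_k$ for all $r\ge r_k$. The point $\zeta_k$ is good. Take $\eta>0$ with $(C_0+4)\eta<\epsilon_k/4$. Suppose that a good point has radial limit $e^{i\beta}$, where $\beta$ is within $\epsilon_k/2$ of the interval between $\alpha_k$ and $\alpha_{k+1}$. Then all sufficiently close points supplied by Lemma 5 are good. Indeed, the lemma controls the end of the radius, and continuity controls the remaining compact part.

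Starting from $\zeta_k$, we use the lemma repeatedly to move $\beta$ toward $\alpha_{k+1}$, in steps of size between $\eta$ and $4\eta$. After finitely many steps we reach a good point $\zeta_{k+1}$ with $|\beta_{k+1}-\alpha_{k+1}|\le4\eta<\epsilon_{k+1}/2$. Choose $r_{k+1}>\max(r_k,1-\epsilon_{k+1})$ close enough to $1$, and then a small enough arc $I_{k+1}$ about $\zeta_{k+1}$. This completes the induction. We make the choices so that stage $k$ depends only on $\alpha_1,\dots,\alpha_k$.

The common point $\zeta$ of the arcs $I_k$ satisfies (\ref{track}) for every $k\ge1$. Suppose that the $\alpha_k$ alternate between $a$ and $b$, where $0\le b-a<2\pi$. Then $C(B,\zeta)$ is a connected subset of $\{e^{it}:a\le t\le b\}$ that contains both endpoints, so it is this whole arc. If $\alpha_k=k$, then $|B(r\zeta)|\to1$ and a continuous argument of $B(r\zeta)$ tends to $+\infty$, so $C(B,\zeta)=T$. This proves the first assertion.

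Now associate with each sequence $(n_k)$ of positive integers the point $\zeta$ obtained from
$$(\alpha_1,\alpha_2,\dots)=(0,\ 1/n_1,\ 0,\ 1/n_2,\ \dots).$$
This defines a continuous map from the Baire space $\mathbb N^{\mathbb N}$ to $J$. By (\ref{track}), $\zeta$ is a Fatou point if and only if $n_k\to\infty$. The set of sequences tending to infinity is not a $G_{\delta\sigma}$ in $\mathbb N^{\mathbb N}$ \cite[Section 23.A]{Kec}. Hence $T\setminus E(B)$ is not a $G_{\delta\sigma}$, and $E(B)$ is not an $F_{\sigma\delta}$.

Finally, the singular set of an inner function is closed and contains all its non-Fatou points. If these are dense in an arc, the singular set contains that arc. Theorem 4 is proved.

\end{document}
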